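\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Nil rings and accessible subrings]{Nil rings, accessible subrings and minimal non-nilpotent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study associative nil rings in which every subring is joined to the whole ring by a finite chain of left ideals. We first show that a small subalgebra of a nilpotent algebra of large index can be enlarged so that it avoids prescribed elements and admits no short chain of this kind. We then prove that a nil ring with the above property is nilpotent when its additive group has torsion at only finitely many primes, and is residually nilpotent in general. As an application, we answer the ring form of a question of Shevrin: a nil ring whose proper subrings are all nilpotent is itself nilpotent. Thus the Heineken--Mohamed groups have no counterpart among nil rings, and the minimal non-nilpotent rings are exactly the rings $\ZZ/p^k\ZZ$.
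\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An associative ring $R$ is nilpotent if $R^n=0$ for some $n\geq 1$. Such a ring has two evident properties. Its proper subrings are nilpotent, and each subring $S$ is \emph{accessible}, which means that there is a chain of subrings
\begin{equation}\label{eq:chain}
S=S_0\subseteq S_1\subseteq\cdots\subseteq S_d=R
\end{equation}
in which every term is an ideal of the next. One may take the subrings $S+R^i$. It is natural to ask whether either property forces a nil ring to be nilpotent.

The corresponding questions for groups have a long history. In 1964, M.~F. Newman and J. Wiegold~\cite{NW} investigated infinite groups whose proper subgroups are nilpotent. A year later J.~E. Roseblade~\cite{Ro} proved that a group is nilpotent if all its subgroups are subnormal with bounded defect. Without a bound both questions have a negative answer. H. Heineken and I.~J. Mohamed~\cite{HM} constructed in 1968 a locally finite $p$-group with trivial center in which every proper subgroup is nilpotent and subnormal. Following work of C.~J.~B. Brookes~\cite{Br}, W. M\"ohres~\cite{Mo1,Mo2} showed that a group with all subgroups subnormal is at least solvable. C. Casolo~\cite{Ca} and H. Smith~\cite{Sm} obtained nilpotency in the torsion-free case. A.~O. Asar~\cite{As} ruled out nontrivial perfect locally finite $p$-groups with all proper subgroups nilpotent.

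The study of these conditions for rings and semigroups is just as old. Accessible subrings are the meta-ideals of finite index of R. Baer~\cite{Ba}. P.~A. Freidman considered rings with the idealizer condition in~\cite{Fr1}, and rings in which all subrings are accessible in~\cite{Fr2}. The case in which every subring is an ideal was treated by R.~L. Kruse~\cite{Kr}, among others. The question whether nil together with nilpotency of all proper subobjects implies nilpotency goes back to the 1961 work of L.~N. Shevrin~\cite{Sh} on semigroups. For chain conditions in place of nilpotency, the passage from the proper subrings to the ring is understood; see R. Gilmer and M. O'Malley~\cite{GO} and N. Blacher~\cite{Bl}. For nilpotency, the difficulty lies with nil rings satisfying $R=R^2$. We know of no earlier result that excludes these under either of the two hypotheses. (We have not had access to the text of~\cite{Fr2}, and special cases of Theorem~\ref{thm:ring} may be found there.)

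In this paper we answer both questions for rings. We use a single hypothesis, weaker than each of the two, namely that every subring has a chain~\eqref{eq:chain} in which each term is a \emph{left} ideal of the next. Section~\ref{sec:la} contains the basic properties of this condition and two ways of contradicting it. In Section~\ref{sec:nil} we prove a finite extension result for nilpotent algebras. We deduce that a nil ring satisfying the condition has nilpotent primary components and is nilpotent modulo its torsion (Theorem~\ref{thm:ring}). So it can fail to be nilpotent only through torsion at infinitely many primes, and this exception does occur. We also treat algebras over a class of fields that includes the finite and the algebraically closed ones (Theorem~\ref{thm:alg}). In Section~\ref{sec:min} we determine, with no restriction on the additive group, all rings whose proper subrings are nilpotent (Theorem~\ref{thm:min}).

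Two of our tools come from group theory. Building a subobject step by step while keeping finitely many elements outside it is the method of Brookes~\cite{Br} and M\"ohres. The use of Chevalley's theorem on zeros of forms to keep an element outside is due to M\"ohres~\cite{Mo1}. What we add is Proposition~\ref{pp:ext}. It takes the new generators from a high power of a single nilpotent algebra. There the degrees of the forms stay bounded, while the number of variables grows with the index of nilpotency.

\section{Properties of rings with left accessible subrings}\label{sec:la}

\noindent{\bf Convention.} Rings and algebras are associative and need not have an identity, and a subring need not contain the identity if there is one. The letter $\bfk$ denotes a field. We write $\gen{X}$ for the subring generated by $X$, or for the subalgebra when we work with $\bfk$-algebras. The definitions and lemmas of this section apply to $\bfk$-algebras as well, with subalgebras in place of subrings.

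\smallskip
We begin with the definition and its first consequences. We then describe two limit constructions, which reduce our problem to finitely generated subrings.

\subsection{Definitions and examples}

\begin{defn}
A subring $S$ of a ring $R$ is called {\bf left accessible} if there is a chain~\eqref{eq:chain} in which each $S_i$, $i<d$, is a left ideal of $S_{i+1}$. We call $R$ an {\bf LA-ring} if all its subrings are left accessible. An {\bf LA-algebra} is defined in the same way with subalgebras.
\end{defn}

\begin{lemma}\label{lem:def}
A subring $S$ of $R$ is left accessible if and only if $RS^d\subseteq S$ for some $d\geq1$.
\end{lemma}

\begin{proof}
Given the chain, we have $S_{i+1}S\subseteq S_{i+1}S_i\subseteq S_i$ for each $i$, and so $RS^d\subseteq S$. Conversely, $S+RS$ is a left ideal of $R$, and $S+RS^{i+1}$ is a left ideal of $S+RS^i$ for $i\geq 1$. If $RS^d\subseteq S$, this chain reaches $S$.
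\end{proof}

It follows that subrings and homomorphic images of LA-rings are LA-rings. It also follows that every nilpotent subring is left accessible. Hence a ring is an LA-ring as soon as each of its subrings is either accessible or nilpotent.

\begin{exam}\label{ex:primes}
Let $R=\bigoplus_p\, p\ZZ/p^{p}\ZZ$, where $p$ runs over the primes. An additive subgroup of $R$ is the sum of its primary components, and every additive subgroup of $p\ZZ/p^p\ZZ$ is an ideal. So every subring of $R$ is an ideal. The ring $R$ is nil. It is not nilpotent, because $R^{p-1}\neq0$ for every prime $p$.
\end{exam}

We will often use two elementary facts. If an ideal $I$ and the quotient $R/I$ are nilpotent, then so is $R$. A finitely generated nilpotent ring has a finitely generated additive group, and a finitely generated nilpotent algebra is finite-dimensional.

\begin{lemma}\label{lem:ln}
A nil LA-ring is locally nilpotent.
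\end{lemma}

\begin{proof}
The Levitzki radical of a ring is locally nilpotent, and the quotient by it has no nonzero nilpotent one-sided ideals~\cite[\S10]{La}. So it suffices to show that a nil LA-ring $R$ without such ideals is zero.

Otherwise there is $a\neq 0$ with $a^2=0$. Put $S=aR$ and choose $d$ with $RS^d\subseteq S$. Then
$$S^{d+1}=aRS^d\subseteq aS=0.$$
Hence $aR=0$. The multiples of $a$ now form a nonzero right ideal with zero square, a contradiction.
\end{proof}

\subsection{Two limit constructions}

\begin{defn}
A ring $R$ has the {\bf extension property} if the following holds. For every finitely generated subring $U$, every finite set $F\subseteq R\setminus U$ and every $d\geq1$, there is a finitely generated subring $V$ such that
\begin{equation}\label{eq:ext}
U\subseteq V,\qquad V\cap F=\emptyset,\qquad RV^d\not\subseteq V.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:limit}
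A ring with the extension property is not an LA-ring.
\end{lemma}

\begin{proof}
Start with $U_0=0$ and $F_0=\emptyset$. For $d\geq 1$, apply the extension property to $U_{d-1}$, $F_{d-1}$ and $d$, and call the resulting subring $U_d$. Pick $a_d\in RU_d^d\setminus U_d$ and put $F_d=F_{d-1}\cup\{a_d\}$. The subring $S=\bigcup_d U_d$ contains none of the elements $a_d$, although $a_d\in RS^d$. By Lemma~\ref{lem:def}, it is not left accessible.
\end{proof}

\begin{lemma}\label{lem:sum}
Suppose that the direct sum of rings $\bigoplus_{i\geq1}T_i$ is an LA-ring. Then there are $d,i_0\geq 1$ such that the ring $T=\bigoplus_{i\geq i_0}T_i$ satisfies $TV^d\subseteq V$ for all finitely generated subrings $V$ of $T$.
\end{lemma}

\begin{proof}
For a set $\Lambda$ of indices, write $T_\Lambda=\bigoplus_{i\in\Lambda}T_i$. If the assertion fails, we can choose successively pairwise disjoint finite sets $\Lambda_1,\Lambda_2,\ldots$ and subrings $V_d\subseteq T_{\Lambda_d}$ with $T_{\Lambda_d}V_d^d\not\subseteq V_d$. The subring $S=\bigoplus_dV_d$ meets $T_{\Lambda_d}$ in $V_d$. So $T_{\Lambda_d}S^d\not\subseteq S$ for every $d$, contrary to Lemma~\ref{lem:def}.
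\end{proof}

\section{Extensions of subalgebras and the nilpotency theorems}\label{sec:nil}

The goal of this section is to establish the extension property for non-nilpotent rings and algebras. We first work inside one nilpotent algebra. We then state the nilpotency theorems and prove them, beginning with algebras over a field.

\subsection{Extensions inside a nilpotent algebra}

\begin{defn}
A field $\bfk$ is called a {\bf Brauer field} if, for all $r,e\geq1$, there is an integer $B(r,e)$ with the following property. Any $r$ homogeneous polynomials over $\bfk$, of positive degrees at most $e$ and in at least $B(r,e)$ variables, have a common nontrivial zero over $\bfk$.
\end{defn}

By Chevalley's theorem~\cite{Ch}, a finite field is a Brauer field with $B(r,e)=re+1$. This is the only case needed for our results on rings. Other examples are the algebraically closed fields, the $p$-adic fields~\cite{Bra} and the totally imaginary number fields~\cite{Pe}.

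Let $T$ be a nilpotent $\bfk$-algebra, and let $\bfk1\oplus T$ be the algebra obtained by adjoining an identity. For a nonzero $w\in\bfk1\oplus T$, define its {\bf height} by
$$h(w):=\max\{i\geq0\mid T^iw\neq0\},$$
where $T^0w=\bfk w$. Since $T$ is nilpotent, the chain $Tw\supseteq T^2w\supseteq\cdots$ decreases strictly until it reaches zero. Therefore
\begin{equation}\label{eq:dim}
\dim Tw\geq h(w).
\end{equation}

The next lemma gives a large family of elements of $T^m$, none of which lowers the height by much.

\begin{lemma}\label{lem:height}
Let $m\geq1$ and $h(w)\geq 2m$. Then there are $z_m,\ldots,z_{2m-1}\in T^m$ such that, whenever the scalars $\lambda_m,\ldots,\lambda_{2m-1}$ are not all zero, the element $x=\sum_i\lambda_iz_i$ satisfies
$$xw\neq0\quad\text{and}\quad h(xw)>h(w)-2m.$$
\end{lemma}

\begin{proof}
Write $h=h(w)$ and choose $t_1,\ldots,t_h\in T$ with $t_h\cdots t_1w\neq0$. Put $z_i=t_i\cdots t_1$ for $m\leq i<2m$. Let $i$ be the least index with $\lambda_i\neq0$. For $j>i$ we have $t_h\cdots t_{i+1}z_jw\in T^{h+1}w=0$. Hence
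$$t_h\cdots t_{i+1}\,xw=\lambda_i\,t_h\cdots t_1w\neq0,$$
and so $h(xw)\geq h-i>h-2m$.
\end{proof}

\begin{prop}\label{pp:ext}
Let $u,f\geq0$ and $d\geq1$ be integers. Let $\bfk$ be a field, assumed to be a Brauer field if $f>0$. Then there is an integer $N(u,f,d)$, independent of $\bfk$ when $f=0$, for which the following holds.

Let $T$ be a $\bfk$-algebra with $T^N\neq0=T^{N+1}$, where $N\geq N(u,f,d)$, and put $m=\lfloor N/(2d+1)\rfloor$. Let $U$ be a subalgebra of dimension at most $u$, and let $F\subseteq T\setminus U$ have at most $f$ elements. Then there are $x_1,\ldots,x_d\in T^m$ such that $V=\gen{U,x_1,\ldots,x_d}$ satisfies
$$V\cap F=\emptyset\quad\text{and}\quad Tx_d\cdots x_1\not\subseteq V.$$
\end{prop}

\begin{proof}
The proof has three steps.

\smallskip
\noindent{\bf Step 1. The constants.} Put $e=4d+2$ and define
$$D_0=u,\qquad D_j=D_{j-1}+\sum_{k=1}^{e-1}(D_{j-1}+1)^{k+1}\quad(1\leq j\leq d),\qquad D=D_d.$$
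These numbers depend only on $u$ and $d$. Let $m_0=D+1$ if $f=0$, and let $m_0=\max\{D+1,B(fD,e)\}$ otherwise. We take $N(u,f,d)=(2d+1)m_0$.

Let $T$ be as in the statement. Then $m\geq m_0$ and
$$(2d+1)m\leq N,\qquad N+1\leq(2d+1)(m+1)\leq em.$$
In particular, the ideal $T^m$ satisfies
\begin{equation}\label{eq:short}
(T^m)^e=0.
\end{equation}
For each $a\in F$, fix a linear functional $\varphi_a$ on $T$ with $\varphi_a(U)=0$ and $\varphi_a(a)=1$.

\smallskip
\noindent{\bf Step 2. The generators.} We choose $x_1,\ldots,x_d\in T^m$ in turn. Write $V_j=\gen{U,x_1,\ldots,x_j}$ and $w_j=x_j\cdots x_1$, with $V_0=U$ and $w_0=1$. We require that $w_j\neq 0$ and
\begin{equation}\label{eq:ind}
\dim V_j\leq D_j,\qquad \varphi_a(V_j)=0\ \text{ for all }a\in F,\qquad h(w_j)\geq N-2mj.
\end{equation}
These conditions hold for $j=0$, since $h(1)=N$.

Suppose that they hold for $j-1$, where $1\leq j\leq d$. Then $h(w_{j-1})\geq N-2m(d-1)\geq 2m$. So Lemma~\ref{lem:height} applies to $w_{j-1}$ and gives elements $z_m,\ldots,z_{2m-1}$. Consider $x=\sum_i\lambda_iz_i\in T^m$, and let $\mathcal B$ be a basis of $V_{j-1}$. By Eq.~\eqref{eq:short}, the subalgebra $\gen{V_{j-1},x}$ is spanned by $\mathcal B$ together with the products
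\begin{equation}\label{eq:words}
v_0\,x\,v_1\,x\cdots x\,v_k,\qquad 1\leq k\leq e-1,\quad v_0,\ldots,v_k\in\mathcal B\cup\{1\}.
\end{equation}
There are at most $D_j-D_{j-1}$ such products. Thus $\dim\gen{V_{j-1},x}\leq D_j$ for every choice of the $\lambda_i$.

The value of $\varphi_a$ on the product~\eqref{eq:words} is a homogeneous polynomial of degree $k$ in the $m$ variables $\lambda_m,\ldots,\lambda_{2m-1}$. As $a$ and the product vary, we obtain at most $fD$ polynomials. If $f>0$, they have a common nontrivial zero because $m\geq B(fD,e)$. If $f=0$, there is no equation and any nonzero vector will do. Let $x_j$ be the corresponding element $x$. Then every $\varphi_a$ vanishes on $V_j$. By Lemma~\ref{lem:height}, $w_j\neq0$ and
$$h(w_j)>h(w_{j-1})-2m\geq N-2mj.$$
This gives Eq.~\eqref{eq:ind} for $j$.

\smallskip
\noindent{\bf Step 3. The conclusion.} Put $V=V_d$. No $a\in F$ lies in $V$, since $\varphi_a(V)=0$ and $\varphi_a(a)=1$. By Eqs.~\eqref{eq:dim} and~\eqref{eq:ind},
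$$\dim Tw_d\geq N-2md\geq m>D\geq\dim V.$$
Hence $Tw_d\not\subseteq V$.
\end{proof}

The case $u=f=0$ gives an analogue of Roseblade's theorem, which will be needed for $p$-rings. Put $n(d):=N(0,0,d)$.

\begin{coro}\label{co:bound}
Let $R$ be a locally nilpotent algebra over any field. If $RV^d\subseteq V$ for all finitely generated subalgebras $V$, then $R^{n(d)}=0$.
\end{coro}

\begin{proof}
Otherwise some finitely generated subalgebra $T$ has $T^{n(d)}\neq0$. Proposition~\ref{pp:ext}, with $U=0$ and $F=\emptyset$, then gives a finitely generated $V$ with $TV^d\not\subseteq V$.
\end{proof}

\subsection{The nilpotency theorems}

We can now settle the case of algebras.

\begin{theorem}\label{thm:alg}
Let $R$ be a nil LA-algebra over a field $\bfk$.
\begin{enumerate}
\item If $\bfk$ is a Brauer field, then $R$ is nilpotent.\label{it:brauer}
\item For any $\bfk$, the algebra $R/\bigcap_{k\geq1}R^k$ is nilpotent.\label{it:any}
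\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ln}, $R$ is locally nilpotent. For Item~(\ref{it:any}) we pass to the quotient and assume that $\bigcap_kR^k=0$. In both cases we suppose that $R$ is not nilpotent and verify the extension property, contradicting Lemma~\ref{lem:limit}.

Let $U$, $F$ and $d$ be given. Since $R$ has arbitrarily long nonzero products, there are finitely generated subalgebras $T\supseteq U\cup F$ with $T^N\neq0=T^{N+1}$ and $N$ as large as we wish.

\smallskip
\noindent(\ref{it:brauer}) Take $N\geq N(\dim U,|F|,d)$. The subalgebra $V$ of Proposition~\ref{pp:ext} satisfies Eq.~\eqref{eq:ext}.

\smallskip
\noindent(\ref{it:any}) The span of $U\cup F$ is finite-dimensional, so it meets some $R^k$ trivially. Then $F\cap(U+R^k)=\emptyset$. Take $N\geq\max\{N(\dim U,0,d),(2d+1)k\}$ and apply Proposition~\ref{pp:ext} with the empty set in place of $F$. The elements $x_j$ lie in $R^k$. Hence $V\subseteq U+R^k$, and Eq.~\eqref{eq:ext} holds again.
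\end{proof}

For a ring $R$ and a prime $p$, let $R_p$ be the ideal of elements whose additive order is a power of $p$. Then $t(R)=\bigoplus_pR_p$ is the torsion ideal of $R$. We call $R$ a {\bf $p$-ring} if $R=R_p$.

\begin{theorem}\label{thm:ring}
Let $R$ be a nil ring in which every subring is left accessible. Then
\begin{enumerate}
\item $R/t(R)$ is nilpotent;\label{it:tf}
\item $R_p$ is nilpotent for every prime $p$;\label{it:p}
\item $R$ is nilpotent if and only if the nilpotency indices of the $R_p$ are bounded, and in particular $R$ is nilpotent if only finitely many $R_p$ are nonzero;\label{it:nilp}
\item $\bigcap_{k\geq1}R^k=0$;\label{it:res}
\item there is an $n\geq 1$ such that $R^n\subseteq pR$ for all primes $p$.\label{it:unif}
\end{enumerate}
\end{theorem}

Example~\ref{ex:primes} shows that the condition in Item~(\ref{it:nilp}) cannot be omitted, even when every subring is an ideal.

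\subsection{The proof of Theorem~\ref{thm:ring}}

All rings that occur below are locally nilpotent, by Lemma~\ref{lem:ln}.

\smallskip
\noindent(\ref{it:tf}) We may assume that $R$ is torsion-free. Suppose that it is not nilpotent. By Lemma~\ref{lem:limit}, it is enough to verify the extension property. So let $U$, $F$ and $d$ be given.

The $\QQ$-algebra $A=\QQ\otimes R$ contains $R$, and it is locally nilpotent but not nilpotent. Apply Proposition~\ref{pp:ext} with $f=0$ to the subalgebra $\QQ U$ of a sufficiently large finitely generated subalgebra of $A$. We obtain $c,x_1,\ldots,x_d\in A$ such that
\begin{equation}\label{eq:out}
c\,x_d\cdots x_1\notin W,
\end{equation}
where $W$ is the $\QQ$-subalgebra generated by $U$ and the $x_j$. Multiplying $c$ and the $x_j$ by nonzero integers affects neither $W$ nor Eq.~\eqref{eq:out}. So we may assume that they lie in $R$.

Let $X$ be the subring generated by $U$, $F$ and the $x_j$. The additive group $X/U$ is finitely generated, hence residually finite, and the elements of $F$ have nonzero images in it. So there is an integer $k\geq1$ with $F\cap(U+kX)=\emptyset$. Let $V$ be the subring generated by $U$ and $kx_1,\ldots,kx_d$. Since $kX$ is an ideal of $X$, we have $V\subseteq U+kX$, and therefore $V\cap F=\emptyset$. The element $k^dc\,x_d\cdots x_1$ lies in $RV^d$. By Eq.~\eqref{eq:out} it is not in $W$, and hence not in $V$. This proves Eq.~\eqref{eq:ext}.

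\smallskip
\noindent(\ref{it:p}) We may assume that $R$ is a $p$-ring. Suppose that it is not nilpotent. We reach a contradiction in three steps.

\smallskip
\noindent{\bf Step 1. A direct sum of finite rings.} The ideal $I=\bigcap_kp^kR$ annihilates $R$, since an element of order $p^k$ annihilates $p^kR$. Hence $R/I$ is not nilpotent, and we may assume that $I=0$.

The subrings of $R/pR$ are its $\FF_p$-subalgebras. By Theorem~\ref{thm:alg}.(\ref{it:brauer}), we have $R^s\subseteq pR$ for some $s$. Then $R^{sk}\subseteq p^kR$, so none of the ideals $p^kR$ is nilpotent.

If $X$ is a finite subring, then $p^kX=0$ and $X\cap p^kR=0$ for large $k$. For such $k$, the rings $X$ and $p^kR$ annihilate each other on both sides, and their sum is direct. Moreover, finitely generated subrings of $R$ are finite. So $p^kR$ has finite subrings of arbitrarily large nilpotency index. Inductively we obtain finite subrings $T_1,T_2,\ldots$ with $T_i^i\neq0$ whose sum is a direct sum of rings.

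By Lemma~\ref{lem:sum}, there are $d$ and $i_0$ such that $T=\bigoplus_{i\geq i_0}T_i$ satisfies
\begin{equation}\label{eq:unif}
TV^d\subseteq V\quad\text{for all finite subrings }V\subseteq T.
\end{equation}

\smallskip
\noindent{\bf Step 2. An upper bound for the rank.} Let $V\subseteq T$ be a subring generated by $d$ elements. Every subalgebra of $V/pV$ is the image of a subring of $V$. By Eq.~\eqref{eq:unif} and Corollary~\ref{co:bound}, we get $(V/pV)^{n(d)}=0$. Therefore
$$\dim_{\FF_p}V/pV\leq r:=d+d^2+\cdots+d^{\,n(d)-1}.$$
In a finite abelian $p$-group $V$, the subgroup of elements killed by $p$ has the same order as $V/pV$. So $V$ contains no direct sum of $r+1$ nonzero additive subgroups.

\smallskip
\noindent{\bf Step 3. A subring of larger rank.} Let $\Lambda$ be a set of $r+1$ indices, each at least $\max\{i_0,d+1\}$. For $i\in\Lambda$, choose $c_i,x_{i1},\ldots,x_{id}\in T_i$ with
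$$b_i:=c_i\,x_{i1}\cdots x_{id}\neq0.$$
Put $x_j=\sum_{i\in\Lambda}x_{ij}$ and $V=\gen{x_1,\ldots,x_d}$. Distinct summands of $T$ annihilate each other, so $b_i=c_ix_1\cdots x_d$. By Eq.~\eqref{eq:unif}, all the $b_i$ belong to $V$. They are nonzero and lie in $r+1$ distinct summands. This contradicts Step~2.

\smallskip
\noindent(\ref{it:nilp}) By Item~(\ref{it:tf}), $R$ is nilpotent if and only if $t(R)=\bigoplus_pR_p$ is nilpotent. Now use Item~(\ref{it:p}).

\smallskip
\noindent(\ref{it:res}) Put $J_p=\bigoplus_{q\neq p}R_q$. The ring $R/J_p$ has an ideal isomorphic to $R_p$ with quotient $R/t(R)$. It is therefore nilpotent. Thus $\bigcap_kR^k\subseteq\bigcap_pJ_p=0$.

\smallskip
\noindent(\ref{it:unif}) Apply Lemma~\ref{lem:sum} to $\bigoplus_pR_p$. It gives a $d$ such that, for all but finitely many $p$, the algebra $R_p/pR_p$ satisfies the hypothesis of Corollary~\ref{co:bound}. For these primes $R_p^{n(d)}\subseteq pR_p$. The remaining $R_p$ are nilpotent. So there is an $s$ with $R_p^s\subseteq pR_p$ for all $p$. Since $pR_q=R_q$ for $q\neq p$, we get $t(R)^s\subseteq pR$ for all $p$. By Item~(\ref{it:tf}), $R^k\subseteq t(R)$ for some $k$, and we take $n=ks$.

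This finishes the proof of Theorem~\ref{thm:ring}.

\section{Minimal non-nilpotent rings and algebras}\label{sec:min}

We now return to the question of Shevrin. A ring is called {\bf minimal non-nilpotent} if it is not nilpotent while all its proper subrings are. For algebras we use proper subalgebras instead. We first classify these rings and algebras, and then draw a consequence for radical rings.

\subsection{The classification}

\begin{theorem}\label{thm:min}
\begin{enumerate}
\item A nil ring whose proper subrings are all nilpotent is nilpotent.\label{it:shevrin}
\item The minimal non-nilpotent rings are, up to isomorphism, the rings $\ZZ/p^k\ZZ$ with $p$ prime and $k\geq1$.\label{it:class}
\item The only minimal non-nilpotent algebra over a Brauer field $\bfk$ is $\bfk$ itself.\label{it:field}
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{it:shevrin}) Let $R\neq0$ be such a ring. By Lemma~\ref{lem:def}, it is an LA-ring. Theorem~\ref{thm:ring}.(\ref{it:res}) shows that $R^2\neq R$. So $R^2$ is nilpotent, and hence so is $R$.

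\smallskip
\noindent(\ref{it:class}) The proper subrings of $\ZZ/p^k\ZZ$ lie in the nilpotent ideal generated by $p$. So this ring is minimal non-nilpotent.

Conversely, let $R$ be minimal non-nilpotent. By Item~(\ref{it:shevrin}), it has a non-nilpotent element $x$. Minimality gives $R=\gen{x}=\gen{x^2}$. Thus $R$ is commutative, and $x=x\varepsilon$ for some $\varepsilon\in R$. Since $x$ generates $R$, the element $\varepsilon$ is an identity of $R$. Minimality then gives $R=\gen{\varepsilon}\cong\ZZ/n\ZZ$, where $n=0$ or $n\geq2$. If $p$ is a prime dividing $n$, then $pR$ is a proper subring and so is nilpotent. This forces $n$ to be a power of $p$.

\smallskip
\noindent(\ref{it:field}) A minimal non-nilpotent algebra $R$ is an LA-algebra, so it is not nil by Theorem~\ref{thm:alg}.(\ref{it:brauer}). The argument for Item~(\ref{it:class}) gives an identity $\varepsilon$ with $R=\gen{\varepsilon}=\bfk\varepsilon$. The converse is clear.
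\end{proof}

\subsection{Radical rings}

Recall that a ring is {\bf radical} if it equals its Jacobson radical. Nil rings are radical, and so are the one-sided ideals of a radical ring. Within this class there is no exceptional ring, even if only radical subrings are tested.

\begin{coro}
A radical ring whose proper radical subrings are all nilpotent is nilpotent.
\end{coro}

\begin{proof}
Let $R$ be such a ring, and suppose that $x\in R$ is not nilpotent. The right ideal $\ZZ x^2+x^2R$ is a radical subring which is not nilpotent, so it equals $R$. Then $x=xy$ for some $y\in R$. As $1-y$ is invertible in $\ZZ1\oplus R$, we get $x=0$, a contradiction. Hence $R$ is nil. All its subrings are therefore radical, and Theorem~\ref{thm:min}.(\ref{it:shevrin}) applies.
\end{proof}

\begin{remark}
The results on rings apply to an algebra over any field, provided that the hypothesis is imposed on all subrings. If it is imposed only on subalgebras, then our proof of nilpotency needs a Brauer field. Over fields such as $\QQ$ and $\mathbb R$, Theorem~\ref{thm:alg}.(\ref{it:any}) shows that some power of a non-nilpotent nil LA-algebra would be a nonzero nil LA-algebra $A$ with $A=A^2$. We do not know whether such an algebra exists.
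\end{remark}

\end{document}
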